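\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}

\title{Nef Cones of the Moduli Spaces of Torsion Sheaves on Surfaces}
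\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the nef threshold of a determinant class on the Simpson moduli space of one-dimensional sheaves on a surface. It holds on every smooth projective surface once the class of the support is sufficiently positive. On a del Pezzo surface, we calculate the whole nef cone, for every ample class of positive genus, every Euler characteristic and every polarization. We deduce that for general stability these spaces satisfy the Kawamata--Morrison--Totaro cone conjecture, and that they are Mori dream spaces only when the surface is $\bP^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface with canonical class $K$, let $\beta$ be an ample class, and let $\chi$ be an integer. The semistable one-dimensional sheaves with first Chern class $\beta$ and Euler characteristic $\chi$ have a projective moduli space $M$, which contains the Jacobian of every smooth curve of class $\beta$. For $S=\bP^2$, Woolf \cite{woolf} calculated the nef cone of $M$ and proved that $M$ is a Mori dream space. In this paper, we take up both questions on other surfaces.

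Put $n=\chi+\frac12K\cdot\beta$. Determinant line bundles on $M$ correspond to linear forms in the Chern character which vanish on $(0,\beta,n)$. The rank is one such form, and it gives a class $\cL_0$ pulled back from the space of supports. The other candidates for nef classes are
\[ D_{B,\tau}=\frac{\tau}{2}\rk-\int_S e^{-B}\ch, \]
where $\tau$ is a real number and $B$ is a real divisor class with $B\cdot\beta=n$. Each such $B$ also defines a notion of stability, and $M$ corresponds to a closed chamber $\Pi$ of values of $B$. Our main result is that for $B\in\Pi$,
\begin{equation}\label{main}
D_{B,\tau}\text{ is nef}\iff \tau\ge\max\left\{(A-B)^2 : A\in\Pic(S),\ |A\cdot\beta-n|\le\tfrac12\beta^2\right\}.
\end{equation}
Assuming that $\beta$ is the class of an integral curve which moves in a pencil, we prove this in three situations (theorems \ref{general} and \ref{rational}):
\begin{enumerate}
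\item[(a)] $S$ is arbitrary and $\beta-2\sum h_i$ is nef, where the $h_i$ are nef classes generating the N\'eron--Severi lattice;
\item[(b)] $S$ has Picard number one;
\item[(c)] $S$ is rational with $K^2\ge1$, and $\beta$ has positive genus.
\end{enumerate}
Case (a) covers a translate of the nef cone of any surface. Some hypothesis is necessary, since we will see that \eqref{main} fails on a K3 surface of Picard number two.

On a del Pezzo surface, we can finish the calculation for every ample $\beta$ of positive genus, every $\chi$ and every polarization $H$, whether or not there are strictly semistable sheaves. The nef cone is spanned by $\cL_0$ and the classes in \eqref{main}, and $\Pi$ is cut out by the inequalities
\[ \left(B-\tfrac12K\right)\cdot\beta'\ge\left\lfloor\chi\,\frac{H\cdot\beta'}{H\cdot\beta}\right\rfloor, \]
one for each $\beta'$ such that $\beta'$ and $\beta-\beta'$ are both classes of integral curves (theorem \ref{nefcone}). This cone is rational polyhedral, unless $K^2=1$ and $\beta=-K$. The effective cone behaves differently. For general stability, it is polyhedral only when $S=\bP^2$, and what survives of the Mori dream space property is the cone conjecture (theorem \ref{coneconj}). We do not find the extremal rays of the effective cone. Outside the del Pezzo case, we make no claim about divisor classes other than the $D_{B,\tau}$ with $B\in\Pi$.

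On $\bP^2$, the right side of \eqref{main} is the square of the radius of Woolf's largest wall. For $\chi=1$ that cone was also found by Choi and Chung \cite{choichung}, and the birational geometry was developed further in \cite{bmw,chw,lizhao}. On K3 surfaces, nef cones are determined by the work of Bayer and Macr\`i \cite{bm2}. On arbitrary surfaces, the closest results concern positive rank: \cite{bolognese} treats Hilbert schemes of many points, and \cite{ch} finds boundary nef classes when the discriminant is large.

Our plan comes from these papers, and above all from \cite{woolf}: bound the destabilizing sheaves of higher rank, and find curves which realize the bound in rank one. The nefness statement is a version of the positivity lemma of \cite{bm1}. We need it for negative $\tau$ as well, so we prove it directly in terms of sheaves. The main additional work is a comparison argument which makes every pencil a test curve, and a covering estimate for the Picard lattice which removes the positivity assumption on del Pezzo surfaces.

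\section{Preliminaries on Torsion Sheaves and Determinant Classes}\label{prelim}

The facts recalled in this section can be found in \cite{hl}. Let $\Lambda$ be the lattice of divisors on $S$ modulo numerical equivalence, and let $\rho$ be its rank. Throughout, $\beta\in\Lambda$ is ample of arithmetic genus $g$, and
\[ N=\beta^2,\qquad v=(0,\beta,n),\qquad \cB=\{B\in\Lambda_\R: B\cdot\beta=n\}. \]
By adjunction, $n+N/2$ is an integer. We write $\ch_2^B=\ch_2-B\cdot c_1+\frac12B^2\rk$.

\begin{defn}
A pure one-dimensional sheaf $F$ is $B$-semistable if $\ch_2^B(F)=0$ and $\ch_2^B(F')\le0$ for all subsheaves $F'$. It is $B$-stable if the inequality is strict for $0\ne F'\ne F$.
\end{defn}

A $B$-semistable sheaf has a Jordan--H\"older filtration with $B$-stable factors. Simpson stability for a polarization $H$ is the case $B=\frac12K+\frac{\chi}{H\cdot\beta}H$. Any rational $B\in\cB$ takes this form after twisting the sheaves by a sufficiently ample line bundle. So for rational $B$, the stack $\fM_B$ of $B$-semistable sheaves with Chern character $v$ has a projective moduli space $M_B$, which is a good quotient of an open subset of a Quot scheme.

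We fix a rational $B_0\in\cB$ and put $M=M_{B_0}$. Let $\Pi$ be the set of $B\in\cB$ such that every $B_0$-semistable sheaf of class $v$ is $B$-semistable.

By a \emph{family}, we will mean a sheaf $\cF$ on $T\times S$, flat over a smooth connected projective curve $T$, whose fibers $\cF_t$ are pure of class $v$. The projections to $S$ and $T$ will be $p$ and $q$. We call $\cF$ semistable if all its fibers are $B_0$-semistable. By Langton's theorem \cite[2.B.1]{hl}, a flat family of $B_0$-semistable sheaves over an open subset of $T$ extends to a semistable family. In particular, every curve in $M$ is the image of a semistable family.

Let $V$ be the space of real linear forms in $(\rk,c_1,\ch_2)$ which vanish on $v$. It has dimension $\rho+1$. It contains $\cL_0=\rk$, and the elements with $D(\cO_x)=-1$ are exactly the
\[ D_{B,\tau}=\tfrac{\tau}{2}\rk-\ch_2^B,\qquad B\in\cB,\ \tau\in\R. \]

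\begin{defn}
For $D\in V$ and a family $\cF$, put $D\cdot\cF=D(Rp_*\cF)$. We call $D$ nef if $D\cdot\cF\ge0$ for every semistable family.
\end{defn}

The number $D\cdot\cF$ does not change if $\cF$ is twisted by a line bundle from $T$. If $D=\chi(a\otimes-)$ with $a\in K(S)$, then it is the degree of the determinant line bundle $\det Rq_*(\cF\otimes p^*a)$, by Riemann--Roch on $T$. If $\bigoplus F_i$ is polystable, the families $\bigoplus\cO_{\bP^1}(a_i)\boxtimes F_i$ show that a nef $D$ vanishes on each $F_i$. By Kempf's descent lemma \cite[4.2.15]{hl}, $D$ is then a real combination of determinant line bundles which descend to $M$. Thus $D$ is nef in our sense exactly when it descends to a nef class on $M$.

\section{Nef Divisors}

In this section, we give a criterion for $D_{B,\tau}$ to be nef. Define
\[ \deg E=(c_1(E)-\rk(E)B)\cdot\beta=c_1(E)\cdot\beta-n\rk(E)\in\tfrac12\Z. \]

\begin{defn}
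A torsion-free sheaf $G$ is small if it is slope stable with respect to $\beta$ and $|\deg G|\le N/2$. We put $\tau_B(G)=2\ch_2^B(G)/\rk(G)$, and
\[ \tau_1(B)=\max\{(A-B)^2: A\in\Lambda,\ |A\cdot\beta-n|\le N/2\}. \]
\end{defn}

The maximum exists by the Hodge index theorem. A small sheaf of rank one has the form $I_Z\otimes A$, so it satisfies $\tau_B(G)\le\tau_1(B)$. For a small sheaf of rank $r$, the Bogomolov inequality and the Hodge index theorem give
\begin{equation}\label{bog}
\tau_B(G)\le\frac{(c_1(G)-rB)^2}{r^2}\le\frac{(\deg G)^2}{r^2N}\le\frac{N}{4r^2}.
\end{equation}
This is the analogue of the bound on higher rank walls in \cite{woolf}.

Call a sheaf \emph{positive} if all its nonzero torsion-free quotients have positive degree. Call it \emph{negative} if it is torsion-free and all its subsheaves have degree at most $0$. There are no nonzero maps from a positive sheaf to a negative one. By the Harder--Narasimhan filtration, every sheaf $E$ has a unique positive subsheaf $E^+$ with negative quotient $E^-$.

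\begin{lem}\label{sub}
Suppose $\tau\ge\tau_B(G)$ for all small $G$. Let $F$ be $B$-semistable of class $v$, and let $E\to F$ be a map from a positive sheaf with negative kernel $R$. Then $D_{B,\tau}(E)\ge0$.
\end{lem}
\begin{proof}
The form $D_{B,\tau}$ is nonnegative on small sheaves and on subsheaves of $F$. Since $E/R\subset F$, we have $\deg E-\deg R\le N$.

Suppose $\deg R\ge-N/2$. The sheaf $R$ has a filtration with torsion-free stable factors of degree at most $0$. Their degrees add up to $\deg R$, so they are all small, and we are done.

Otherwise $\deg E<N/2$. The torsion subsheaf of $E$ injects into $F$. The quotient has a filtration with torsion-free stable factors of positive degree, and these are again small.
\end{proof}

The next proof unwinds the positivity lemma of \cite{bm1}, and the construction of \cite{ap} behind it, in the case we need.

\begin{prop}\label{positivity}
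If $B\in\Pi$ and $\tau\ge\tau_B(G)$ for all small $G$, then $D_{B,\tau}$ is nef.
\end{prop}
\begin{proof}
Let $\cF$ be a semistable family. Fix $t\in T$ and put $E_m=p_*(\cF(mt))$ for $m\in\Z$. We have exact sequences
\[ 0\to E_{m-1}\to E_m\to\cF_t, \]
and $E_{m-1}^+\subset E_m^+$. The sheaf $E_m^+/E_{m-1}^+$ is positive, and the kernel of its map to $\cF_t$ is a subsheaf of $E_{m-1}^-$. By lemma \ref{sub}, $D_{B,\tau}(E_m^+)$ is a nondecreasing function of $m$. By Serre vanishing, $D_{B,\tau}\cdot\cF=D_{B,\tau}(E_m)$ for $m\gg0$. So it is enough to show that $E_m^+=0$ for $m\ll0$ and $E_m^-=0$ for $m\gg0$.

For $m\ll0$, the rank of $E_m^+$ is constant. Then $E_m^+/E_{m-1}^+$ is torsion, so it injects into $\cF_t$, and it has degree at least $1$ unless it is zero. Positive sheaves have nonnegative degree, so $E_m^+$ is a fixed sheaf $E$ for all $m\ll0$. But
\[ \Hom(E,E_m)=H^0\big(T,q_*\mathcal{H}om(p^*E,\cF)\otimes\cO(mt)\big) \]
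vanishes for $m\ll0$, since $q_*\mathcal{H}om(p^*E,\cF)$ is torsion-free by flatness. Hence $E=0$.

The maps $E_{m-1}^-\to E_m^-$ are generically surjective, so for $m\gg0$ the ranks are constant and the maps are injective. The degrees are then nondecreasing and at most $0$, so they are eventually constant as well. From that point on, the $E_m^-$ have a common reflexive hull $Q$. We obtain a generically surjective map to $Q$ from
\[ E_\infty=\bigcup E_m=p_*\big(\cF|_{(T\setminus t)\times S}\big). \]
Since $E_\infty/E_0$ is torsion, $\Hom(E_\infty,Q)$ is a subspace of $\Hom(E_0,Q)$, and so it is finite-dimensional. It is also a module over $\cO(T\setminus t)$. This module is torsion-free, because a nonzero function acts invertibly on $E_\infty$ away from the supports of finitely many fibers of $\cF$. Therefore $\Hom(E_\infty,Q)=0$, and $Q=0$.
\end{proof}

\section{Curves from Pencils}

We now construct curves which bound the nef cone from the other side. From here on, we assume that
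\begin{equation}\tag{$*$}
\beta\text{ is the class of an integral curve }C\text{ with }h^0(\cO_S(C))\ge2.
\end{equation}
This holds for every ample class on a del Pezzo surface.

Take a pencil containing $C$. Its base scheme has length $N$. Let $A$ be a line bundle with $|\deg A|\le N/2$. Then $\deg A+N/2$ is an integer between $0$ and $N$, so the base scheme has a subscheme $W$ of this length. The equation of the pencil gives an exact sequence on $\bP^1\times S$,
\[ 0\to\cO(-1)\boxtimes A\to\cO\boxtimes(I_W\otimes A(C))\to\cF_A\to0. \]
The first map is injective on each fiber. The fibers of $\cF_A$ are subsheaves of line bundles on the members of the pencil, and they have class $v$. So $\cF_A$ is a family, and $Rp_*\cF_A=I_W\otimes A(C)$ has class $\ch(A)+v$. Hence
\begin{equation}\label{pencil}
D\cdot\cF_A=D(A),\qquad D_{B,\tau}\cdot\cF_A=\tfrac12\left(\tau-(A-B)^2\right).
\end{equation}
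Some fibers of $\cF_A$ may be unstable, but this only works in our favor.

\begin{lem}\label{lower}
If $B\in\Pi$ and $D_{B,\tau}$ is nef, then $\tau\ge\tau_1(B)$.
\end{lem}
\begin{proof}
The general fiber of $\cF_A$ is torsion-free of rank one on an integral curve, so it is stable. By Langton's theorem, there is a semistable family $\cF$ which agrees with $\cF_A$ over an open subset of $\bP^1$. After twisting $\cF$, we can assume $\cF_A\subset\cF$. The quotient is supported on finitely many fibers, and the powers of their ideals filter it by quotients of the sheaves $\cF_t$. These sheaves are $B$-semistable, so their quotients have $\ch_2^B\ge0$. It follows that
\[ 0\le D_{B,\tau}\cdot\cF\le D_{B,\tau}\cdot\cF_A, \]
and we conclude by \eqref{pencil}.
\end{proof}

By \eqref{bog}, the nef threshold for $B\in\Pi$ therefore always lies between $\tau_1(B)$ and $\max(\tau_1(B),N/16)$.

\begin{thm}\label{general}
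Assume $(*)$, and suppose that either
\begin{enumerate}
\item[(a)] $\Lambda$ is generated by nef classes $h_1,\ldots,h_k$ such that $\beta-2\sum h_i$ is nef, or
\item[(b)] $\rho=1$.
\end{enumerate}
Then for $B\in\Pi$, the class $D_{B,\tau}$ is nef if and only if $\tau\ge\tau_1(B)$.
\end{thm}
\begin{proof}
In case (a), choose $L\in\Lambda$ with $x=L-B-\beta/2=\sum x_ih_i$ and $|x_i|\le\frac12$. Choose $\epsilon=\pm1$ with $\epsilon\, x\cdot\beta\ge0$, and put $y=\beta/2-\epsilon x$. Then $y=\pm(A-B)$, where $A$ is $L$ or $L-\beta$. The class
\[ y-\tfrac14\beta=\tfrac14\Big(\beta-2\sum h_i\Big)+\sum\left(\tfrac12-\epsilon x_i\right)h_i \]
is nef. So $0\le y\cdot\beta\le N/2$, and $\tau_1(B)\ge y^2\ge N/16$.

In case (b), let $H$ be the ample generator of $\Lambda$, and write $\beta=dH$ and $B=bH$. If $d\ge2$, we are in case (a). If $d=1$, then $\tau_1(B)=\|b\|^2H^2$, where $\|b\|$ is the distance from $b$ to $\Z$. A small sheaf of rank $r$ with $c_1=aH$ has $|a-rb|\le\frac12$, so $|a-rb|=\|rb\|\le r\|b\|$. The first inequality of \eqref{bog} now gives $\tau_B(G)\le\tau_1(B)$.
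\end{proof}

In case (b), $\cB=\Pi$ is a single point and the threshold is $\left(\frac d2-\|b+\frac d2\|\right)^2H^2$. For $\bP^2$, this recovers Woolf's calculation.

The hypothesis $(*)$ alone is not enough. Let $S$ be a K3 surface whose Picard lattice has an orthogonal basis $\beta,\xi$, with $\beta$ ample, $\beta^2=2$ and $\xi^2=-10$. Take $\chi=0$ and $B=\xi/2$, so that $\tau_1(B)=-\frac52$. Every curve in $|\beta|$ is integral, so $\Pi=\cB$ and $M$ is an irreducible symplectic fourfold. Under Mukai's isometry $v^\perp\cong H^2(M)$ \cite{yoshioka}, the class $D_{B,\tau}$ corresponds up to sign to $e^B(1,0,-1-\frac\tau2)$, which has square $\tau+2$. A nef class has nonnegative Beauville--Bogomolov square, so $D_{B,\tau_1(B)}$ is not nef.

\section{Rational Surfaces}\label{lattice}

In this section, we prove \eqref{main} on rational surfaces with $K^2\ge1$. For the rest of the paper we assume $g\ge1$, and we write $\kappa=-K$ and $w=\kappa\cdot\beta$. Riemann--Roch will improve the bound $N/16$ to $N/16-3/4$, and our task is to show that $\tau_1(B)$ is at least this large.

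For $u\in\Lambda_\R$ with $u\cdot\beta\in\Z$, define
\[ \delta(u)=\inf\Big\{\sum_{i=1}^Na_i^2-x^2: x\in\Lambda-u,\ a\in\Z^N,\ \sum a_i=x\cdot\beta\Big\}. \]
Taking $a_i\in\{0,\pm1\}$, we see that
\begin{equation}\label{cost}
\delta(u)\le|x\cdot\beta|-x^2\qquad\text{if } x\in\Lambda-u\text{ and }|x\cdot\beta|\le N.
\end{equation}
Replacing $(x,a_i)$ by $(x+\beta,a_i+1)$ does not change $\sum a_i^2-x^2$, so in the infimum we can assume $0\le x\cdot\beta\le N$. If $u=B+\beta/2$, then $A=B+x-\beta/2$ lies in $\Lambda$, it satisfies $|A\cdot\beta-n|\le N/2$, and $(A-B)^2=N/4-x\cdot\beta+x^2$. Since $\sum a_i^2\ge x\cdot\beta$, we get
\begin{equation}\label{taudelta}
\tau_1(B)\ge N/4-\delta(B+\beta/2).
\end{equation}

\begin{lem}\label{round}
Let $z\in\R^k$ and $1\le e\le k$. As $z'$ runs over the vectors in $z+\Z^k$ with $|z'|^2\le\max(e,k/4)$, the integer $\sum(z'_i-z_i)$ takes $e+1$ consecutive values.
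\end{lem}
\begin{proof}
We can assume $\frac12\ge|z_1|\ge\cdots\ge|z_k|$. Move any subset of the first $e$ coordinates by one unit, each in the direction which gives it absolute value $1-|z_i|$. This produces $e+1$ consecutive sums. With $\theta=|z_e|$, the resulting vectors have $|z'|^2\le e(1-\theta)^2+(k-e)\theta^2$. This function is convex, and its values at $0$ and $\frac12$ are $e$ and $k/4$.
\end{proof}

\begin{prop}\label{covering}
Let $S$ be a del Pezzo surface. Then $\delta(u)\le\frac3{16}(N+4)$ for all $u$, except possibly when $K^2=1$ and $\beta$ is $\kappa$ or $2\kappa$.
\end{prop}
\begin{proof}
Write $\beta=\kappa+P$. The class $P$ is nonnegative on $(-1)$-curves. Since $g\ge1$, it is also nonnegative on fibers of conic bundles, and on lines if $S=\bP^2$. So $P$ is nef. Until the last step, we assume $K^2=1$.

\emph{Step 1.} We have $\Lambda=\Z\kappa\oplus E_8(-1)$, and the lattice $E_8$ has covering radius $1$ \cite{cs}. So there is an $x\in\Lambda-u$ whose component in $\kappa^\perp$ has square at least $-1$. Adding a multiple of $\kappa$, we can make the integer $|x\cdot\beta|$ at most $w/2$. As $g\ge1$ means $w\le N$, \eqref{cost} gives
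\begin{equation}\label{e8}
\delta(u)\le1+\lfloor w/2\rfloor.
\end{equation}
If $N\ge3w$, then $w\ge3$ because $N\le w^2$, and $1+\lfloor w/2\rfloor\le\frac3{16}(3w+4)$. Now $N=3w-2+\phi$, where $\phi=P^2-\kappa\cdot P$ is even. So we are done unless $\phi\le0$.

\emph{Step 2.} Choose a blowdown to $\bP^2$ which minimizes $P\cdot H$, where $H$ is the class of a line. Order the exceptional curves $e_1,\ldots,e_8$ so that $P\cdot e_i$ is nonincreasing. Minimality under quadratic transformations gives $P\cdot H\ge P\cdot(e_1+e_2+e_3)$. It follows that $P$ is a nonnegative integer combination of
\begin{equation}\label{gens}
f=H-e_1,\quad H,\quad H'=2H-e_1-e_2,\quad \kappa_j=3H-e_1-\cdots-e_j\quad(3\le j\le8).
\end{equation}
If some $\kappa_j$ occurs, take the least such $j$ and write $P=\kappa_j+P'$. Then $\phi=P'^2+\kappa\cdot P'$, so $P'=0$. Otherwise $P=af+bH+cH'$, and with $s=b+c$ we have
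\[ \phi=2a(s-1)+s(s-3)+c(2b+c-1). \]
So $s\le2$ or $P=3H$.

The cases $P=0$ and $P=\kappa_8$ are the exceptions in the statement. For $P=\kappa_7$ and $P=3H$, the pair $(N,w)$ is $(7,3)$ and $(28,10)$ respectively, and \eqref{e8} is enough.

\emph{Step 3.} In the remaining cases we use the conic class $f$. Put $\gamma=\beta\cdot f$ and $m_i=\beta\cdot e_i$ for $2\le i\le8$, after replacing $e_2$ by $f-e_2$ if this lowers $m_2$. Any $x\in\Lambda-u$ can be written
\[ x=t\beta+t'f+\sum_{i=2}^8z_ie_i,\qquad t=\frac{x\cdot f}{\gamma}. \]
Since $(x-t\beta)^2=-|z|^2$, we have
\begin{equation}\label{conic}
-x^2=t^2N+|z|^2-2t\,x\cdot\beta.
\end{equation}
Adding multiples of $H$, we arrange that $|t|\le1/(2\gamma)$. Next we add multiples of the $e_i$ to make $x\cdot\beta$ divisible by $\gamma$. If all $m_i$ equal $1$, we do this using lemma \ref{round} with $e=\gamma-1$. Otherwise $\gamma=4$, and the $m_i$ take exactly the values $1$ and $2$. We then apply the lemma twice with $e=1$: to the coordinates with $m_i=1$ to make $x\cdot\beta$ even, and to the others to make it divisible by $4$. Finally, adding a multiple of $f$ makes $x\cdot\beta=0$. This gives $\delta(u)\le N/(4\gamma^2)+|z|^2$, with the following bounds.
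\[
\begin{array}{l|c|c|c|c}
P&\gamma&\#\{i:m_i=2\}&|z|^2\le&N\ge\\ \hline
s=0,\ a\ge2&2&0&7/4&9\\
s=1&3&0&2&8\\
s=2&4&0\text{ or }1&3&17\\
\kappa_j,\ 3\le j\le6&4&j-1&9/4&10
\end{array}
\]
In each row, $N/(4\gamma^2)+|z|^2\le\frac3{16}(N+4)$.

\emph{Step 4.} Only $P=f$ is left. Here $N=5$, $\gamma=2$ and all $m_i=1$. We will show that $\delta(u)\le\frac53$, which is less than $\frac{27}{16}$.

Choose $x$ with $|t|,|z_i|\le\frac12$. Let $\theta_1,\ldots,\theta_{12}$ consist of the seven $|z_i|$ and five copies of $|t|$. If $x\cdot\beta$ is even, we make it $0$ using $f$. If it is odd, we can either move one $z_i$ by a unit first, or make $x\cdot\beta=\pm1$ with the sign of $t$. By \eqref{cost} and \eqref{conic}, $\delta(u)\le\sum\theta_i^2+1-2\max\theta_i$.

Adding $\pm H$ to $x$ shifts $t$ and every $z_i$ by $\pm\frac12$, so the same bound holds with $\frac12-\theta_i$ in place of $\theta_i$. Put $\lambda=\min\theta_i$ and $\mu=\frac12-\max\theta_i$. Our two bounds are
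\[ \delta_1=\sum\theta_i^2+2\mu,\qquad\delta_2=\sum\left(\tfrac12-\theta_i\right)^2+2\lambda, \]
and by symmetry we can assume $\lambda\le\mu$. If $\mu\ge\frac16$, then $\delta_1\le12(\frac12-\mu)^2+2\mu\le\frac53$. If $\mu\le\frac16$, then $\theta_i(1-2\theta_i)\ge\lambda(1-2\lambda)\ge\frac23\lambda$, and so
\[ \delta_1+\delta_2=3-\sum\theta_i(1-2\theta_i)+2\lambda+2\mu\le\tfrac{10}3. \]

\emph{Step 5.} Suppose $K^2\ge2$. Blow up $K^2-1$ general points to get a del Pezzo surface $S'$ of degree one, with exceptional curves $e'_i$. The class $\beta'=\beta-\sum e'_i=-K_{S'}+P$ is ample, and its square is $N'=N-K^2+1$. Let $\delta'$ be the corresponding function. If $(x+\sum b_ie'_i,a)$ occurs in the definition of $\delta'(u)$, then $(x,(a,-b))$ occurs in that of $\delta(u)$, with the same value. So $\delta(u)\le\delta'(u)$.

As $P$ is a pullback, $P\ne-K_{S'}$. So if $P\ne0$, we have $\delta'(u)\le\frac3{16}(N'+4)$. If $P=0$, then \eqref{e8} gives $\delta'(u)\le1$, which is enough because $N\ge2$.
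\end{proof}

\begin{thm}\label{rational}
Let $S$ be a rational surface with $K^2\ge1$, and assume $(*)$ and $g\ge1$. Then for $B\in\Pi$, the class $D_{B,\tau}$ is nef if and only if $\tau\ge\tau_1(B)$.
\end{thm}
\begin{proof}
We must show that $\tau_B(G)\le\tau_1(B)$ for a small sheaf $G$ of rank $r\ge2$. Since $-K$ is effective, $K\cdot\beta<0$. So $\Ext^2(G,G)=\Hom(G,G\otimes K)^*=0$, and $\chi(G,G)\le1$. By Riemann--Roch,
\begin{equation}\label{rr}
\tau_B(G)=\frac{(c_1(G)-rB)^2+\chi(G,G)}{r^2}-1\le\frac{(\deg G)^2/N+\chi(G,G)}{r^2}-1\le\frac N{16}-\frac34.
\end{equation}
The surface $S$ has arbitrarily small deformations which are del Pezzo. These have the same $\Lambda$ and $K$, and $\beta$ stays ample. So \eqref{taudelta} and proposition \ref{covering} give $\tau_1(B)\ge N/16-3/4$, unless $K^2=1$ and $\beta=d\kappa$ with $d\le2$.

In these last cases, put $b=B\cdot\kappa\in\frac12\Z$. We again use the covering radius of $E_8$. If $b$ is an integer, then $d=2$, and the classes with $A\cdot\kappa=b+1$ give $\tau_1(B)\ge0$, which is enough. Otherwise, the classes with $A\cdot\kappa=b+\frac12$ give $\tau_1(B)\ge-\frac34$. Put $k=c_1(G)\cdot\kappa-rb$, so that $(\deg G)^2/N=k^2\le1$. If $r\ge3$, then \eqref{rr} gives $\tau_B(G)\le\frac29-1<-\frac34$. If $r=2$, then $k$ is an integer and
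\[ \chi(G,G)\equiv c_1(G)^2\equiv c_1(G)\cdot\kappa\equiv k+1\pmod2. \]
So $k^2+\chi(G,G)$ is odd, hence at most $1$, and $\tau_B(G)\le-\frac34$.
\end{proof}

\section{The Divisor Class Group}

From now on, $S$ is a del Pezzo surface. In this section, we will show that every divisor class on $M$ is a determinant class. When all semistable sheaves are stable, this follows from \cite{markman}; see also \cite{sizhang} on the Picard number.

We recall some standard facts, for which see \cite{dirocco}. An integral curve on $S$ is nef or a $(-1)$-curve. A nonzero nef class has no higher cohomology, and it contains a smooth irreducible curve unless it is $af$, with $f$ the fiber of a conic bundle and $a\ge2$. The class $\beta$ is basepoint-free if $w\ge2$ and very ample if $w\ge3$. The classes with $w\le2$ are $\kappa$ for $K^2\le2$, and $2\kappa$ for $K^2=1$. We call this last one the \emph{special case}.

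Yuan \cite{yuan} proves that if $C$ is integral with $K\cdot C\le0$, then the stack of pure sheaves with Fitting support $kC$ has dimension at most $p_a(kC)-1$. For pure sheaves whose supports have no common component, $\Hom$ and $\Ext^2$ vanish and $\dim\Ext^1$ is the intersection number of the supports. So by separating one component at a time, we get
\begin{equation}\label{yuan}
\dim\{\text{pure sheaves with Fitting support }C\}\le p_a(C)-1
\end{equation}
for every effective divisor $C$ on $S$.

\begin{lem}\label{connected}
Let $\beta=\beta'+\beta''$, where each summand is a nonzero nef class or a $(-1)$-curve. Then $\beta'\cdot\beta''\ge2$, unless $K^2=1$ and $\beta'=\beta''=\kappa$.
\end{lem}
\begin{proof}
If $\beta'$ is a $(-1)$-curve, then $\beta'\cdot\beta''=\beta'\cdot\beta+1\ge2$. If $\beta'=af$, then $\beta'\cdot\beta''=af\cdot\beta\ge2$. So we can assume both squares are positive. By the Hodge index theorem, $\beta'\cdot\beta''\le1$ forces $\beta'=\beta''$ and $\beta'^2=1$. Then $\kappa\cdot\beta'$ is odd and $w\le N=4$. So $\kappa\cdot\beta'=1$, and the index theorem gives $\beta'=\kappa$.
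\end{proof}

Let $U\subset|\beta|$ be the open set of integral curves, together in the special case with the unions of two distinct smooth anticanonical curves. Every component of a curve in $U$ has class proportional to $\beta$, so stability over $U$ does not depend on $B$. All the spaces $M_B$ therefore share an open subset $M_U$.

\begin{lem}\label{codim}
For rational $B$, the stack $\fM_B$ is smooth and irreducible, and $M_B$ is normal with rational singularities. In both, the part which does not lie over $U$ has codimension at least two.
\end{lem}
\begin{proof}
We first check that $|\beta|\setminus U$ has codimension at least two. If $w=1$, it is empty. Otherwise $\beta$ is ample and basepoint-free, so containing a given $(-1)$-curve imposes at least two conditions. Any other nonintegral curve lies in some $|\beta'|+|\beta''|$ with both classes nef. This locus has codimension $\beta'\cdot\beta''$ by Riemann--Roch, and lemma \ref{connected} applies.

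If $F$ is $B$-semistable, the image $I$ of a nonzero map $F\to F\otimes K$ would satisfy $0\le\ch_2^B(I)\le K\cdot c_1(I)<0$. So $\Ext^2(F,F)=0$, and $\fM_B$ is smooth of dimension $N=\dim|\beta|+g-1$. By \eqref{yuan}, taking preimages under $\fM_B\to|\beta|$ does not lower codimension. The part over the smooth curves is irreducible, so the claims about $\fM_B$ follow.

As in \cite{woolf}, $M_B$ is a good quotient of a smooth variety, so it is normal with rational singularities \cite{boutot}. The preimage in $\fM_B$ of a divisor in $M_B$ contains a divisor, which proves the last claim.
\end{proof}

\begin{lem}\label{shape}
A nef element of $V$ is a nonnegative multiple of $\cL_0$ or a positive multiple of some $D_{B,\tau}$.
\end{lem}
\begin{proof}
Let $C\in|\beta|$ be smooth, and let $L$ be a line bundle on $C$ with Euler characteristic $\chi+1$. The sheaves $L(-x)$ for $x\in C$ form a family $\cF$ with $[Rp_*\cF]=-g[L]$. So $D\cdot\cF=-gD(\cO_x)$, and a nef $D$ has $D(\cO_x)\le0$.

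If $D(\cO_x)=0$, then $D=a\rk+\Gamma\cdot c_1$ with $\Gamma\cdot\beta=0$, and $D$ vanishes on every sheaf supported on a curve in $U$. A general pencil lies in $U$, so $D$ has the same degree on $\cF_A$ as on its semistable replacement. Hence $a+\Gamma\cdot A\ge0$ whenever $|\deg A|\le N/2$. The set of such $A$ is invariant under translation by $\beta^\perp\subset\Lambda$, so $\Gamma=0$ and $a\ge0$.
\end{proof}

Over $U$, all Jordan--H\"older factors have class proportional to $v$, so every determinant line bundle descends to $M_U$. This defines a map $V\to\Cl(M_U)_\R=\Cl(M)_\R$.

\begin{prop}\label{class}
This map is an isomorphism. It identifies $N^1(M)=\Pic(M)_\R$ with a subspace of $V$, and $\Nef(M)$ with the cone of nef elements of $V$.
\end{prop}
\begin{proof}
By lemma \ref{codim}, a line bundle on $\fM_{B_0}$ is determined by its restriction over $U$. So if $D$ maps to an $\R$-Cartier class, the degree of that class on a semistable family is $D\cdot\cF$. If the class is numerically trivial, then $D$ and $-D$ are both nef, and $D=0$ by lemma \ref{shape}. In view of section \ref{prelim}, it remains to show that $\Cl(M)$ has rank at most $\rho+1$.

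The fibers of $M_U\to U$ are irreducible of dimension $g$. Over integral curves this is the theorem of \cite{aik}. Over a curve $C_1\cup C_2$ in the special case, the fiber is parametrized by $C_1\times C_2$: it consists of line bundles of one bidegree if $\chi$ is odd, and of the classes of sums $L_1\oplus L_2$ if $\chi$ is even. So every prime divisor which does not dominate $|\beta|$ has class proportional to $\cL_0$. It is therefore enough to bound the rank of the Picard group of the generic fiber by $\rho$.

The generic fiber is a torsor under the Jacobian $J$ of the generic curve $C_\eta$. The rank in question is at most the rank of $J(\eta)$ plus the rank of the Galois invariant part of $\mathrm{NS}(J_{\bar\eta})$. The universal curve over $|\beta|$ is a projective bundle over $S$, or the blowup of $S$ at a point if $w=1$, so it has Picard rank $\rho+1$. Hence $\Pic(C_\eta)$ has rank at most $\rho$, and $J(\eta)$ has rank at most $\rho-1$.

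The second rank is one. This is clear if $g=1$, and otherwise it follows once monodromy acts absolutely irreducibly on $H^1(C)$. For very ample $\beta$, this is Lefschetz's theorem on vanishing cohomology \cite[\S5]{deligne}, since $H^1(S)=0$. In the special case, $g=2$ and $S$ is a double cover of a quadric cone. The six Weierstrass points of $C$ form a plane section of the irreducible branch curve. By the uniform position theorem, monodromy acts on $J[2]$ as $S_6=\mathrm{Sp}_4(\mathbb{F}_2)$, so the action is absolutely irreducible already modulo $2$.
\end{proof}

\section{Nef Cone}

It remains to find which $B$ occur in nef classes. Call a class \emph{irreducible} if it contains an integral curve, and call $\beta'$ a \emph{splitting} if $\beta'$ and $\beta-\beta'$ are both irreducible. There are finitely many splittings. For any class $\beta'$, put
\[ \ell_{\beta'}(B)=\left(B-\tfrac12K\right)\cdot\beta', \]
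so that $\ch_2^B(F')=\chi(F')-\ell_{c_1(F')}(B)$ for a torsion sheaf $F'$. We will consider the inequalities
\begin{equation}\label{walls}
\ell_{\beta'}(B)\ge\lfloor\ell_{\beta'}(B_0)\rfloor\qquad\text{for all splittings }\beta'.
\end{equation}
Since $\ell_{\beta'}+\ell_{\beta-\beta'}=\chi$ on $\cB$, they also imply $\ell_{\beta'}(B)\le\lceil\ell_{\beta'}(B_0)\rceil$.

\begin{lem}\label{ext}
If $D_{B,\tau}$ is nef, then $B$ satisfies \eqref{walls}.
\end{lem}
\begin{proof}
If $\beta'$ is proportional to $\beta$, then $\ell_{\beta'}$ is constant on $\cB$. Otherwise, take integral curves $C'$ and $C''$ of classes $\beta'$ and $\beta''=\beta-\beta'$. Take line bundles $F'$ and $F''$ on them with
\[ \chi(F')=\lfloor\ell_{\beta'}(B_0)\rfloor,\qquad\chi(F'')=\lceil\ell_{\beta''}(B_0)\rceil. \]
In a nonsplit extension $0\to F'\to F\to F''\to0$, a subsheaf supported on $C'$ lies in $F'$, and a subsheaf supported on $C''$ is isomorphic to a proper subsheaf of $F''$. So $F$ is $B_0$-semistable. By lemma \ref{connected}, $\dim\Ext^1(F'',F')=\beta'\cdot\beta''\ge2$. A line of extensions gives a semistable family
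\[ 0\to\cO(1)\boxtimes F'\to\cF\to\cO\boxtimes F''\to0, \]
and $D_{B,\tau}\cdot\cF=D_{B,\tau}(F')=\ell_{\beta'}(B)-\chi(F')$.
\end{proof}

For the converse, we need to see that nonreduced curves and curves with many components impose no further conditions.

\begin{lem}\label{stable}
The first Chern class of a $B$-stable sheaf $F$ is irreducible.
\end{lem}
\begin{proof}
Suppose $c_1(F)\cdot E<0$ for a $(-1)$-curve $E$. Let $a$ be the largest integer with $\ch_2^B(\cO_E(a))\le0$. Then $\Ext^2(F,\cO_E(a))=\Hom(\cO_E(a+1),F)^*=0$, while $\chi(F,\cO_E(a))=-c_1(F)\cdot E>0$. So there is a nonzero map $F\to\cO_E(a)$. It is injective by stability, and $c_1(F)=E$.

Otherwise $c_1(F)$ is nef, and we only need to exclude $c_1(F)=af$ with $a\ge2$. Since $F$ is simple, it defines a substack of dimension $-1$. So \eqref{yuan} gives $-1\le p_a(af)-1=-a$.
\end{proof}

\begin{lem}\label{span}
Let $\beta=\beta_1+\cdots+\beta_k$, with $k\ge2$ and all $\beta_i$ irreducible. Then each $\beta_i$ is a linear combination of splittings of the form $\sum_{i\in I}\beta_i$.
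\end{lem}
\begin{proof}
We use induction on $k$, the case $k=2$ being clear. Join $i\ne j$ by an edge if $\beta_i\cdot\beta_j>0$. This graph is connected. Otherwise, we would have $\beta=\beta'+\beta''$ with both classes effective and $\beta'\cdot\beta''\le0$. Both squares would then be positive, contradicting the Hodge index theorem.

If $\{i,j\}$ is an edge, then $\beta_i+\beta_j$ is nef. If it equals $af$, then $\beta_i$ and $\beta_j$ are the two components of a fiber, and $a=1$. So $\beta_i+\beta_j$ is irreducible. For $k\ge3$, induction shows that our span contains $\beta_i+\beta_j$ and every $\beta_l$ with $l\ne i,j$. The graph has a second edge, which misses $i$ or $j$. So the span contains one of $\beta_i$ and $\beta_j$, and hence both.
\end{proof}

\begin{prop}\label{chamber}
If $B\in\cB$ satisfies \eqref{walls}, then $B\in\Pi$.
\end{prop}
\begin{proof}
Suppose $F$ is $B_0$-semistable of class $v$, but not $B$-semistable. The subsheaves of $F$ have finitely many first Chern classes, so its semistability is a finite set of linear inequalities. Let $B_1\ne B$ be the last point of the segment from $B_0$ to $B$ at which $F$ is semistable. There is a subsheaf $F'$ with
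\[ \ch_2^{B_1}(F')=0<\ch_2^B(F'). \]
Refine $F'\subset F$ to a Jordan--H\"older filtration for $B_1$. The factors have irreducible classes $\beta_i$ by lemma \ref{stable}, and each $\ell_{\beta_i}(B_1)$ is an integer.

Let $\beta'=\sum_{i\in I}\beta_i$ be a splitting. If $\ell_{\beta'}(B_0)$ were not an integer, then by \eqref{walls}, $\ell_{\beta'}(B_1)$ would lie strictly between its floor and its ceiling, which is impossible. So it is an integer, and \eqref{walls} gives $\ell_{\beta'}(B)=\ell_{\beta'}(B_0)$. By lemma \ref{span}, $B-B_0$ is orthogonal to every $\beta_i$, and hence to $c_1(F')$. This contradicts the choice of $F'$.
\end{proof}

\begin{thm}\label{nefcone}
Let $S$ be a del Pezzo surface, $\beta$ an ample class of positive genus, $\chi$ any integer, and $B_0\in\cB$ any rational class. The nef cone of $M$ consists of the nonnegative multiples of $\cL_0$ and of the classes $D_{B,\tau}$, $B\in\cB$, such that
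\begin{enumerate}
\item[(i)] $(B-\frac12K)\cdot\beta'\ge\lfloor(B_0-\frac12K)\cdot\beta'\rfloor$ for every splitting $\beta'$, and
\item[(ii)] $\tau\ge(A-B)^2$ for every $A\in\Pic(S)$ with $|A\cdot\beta-n|\le\beta^2/2$.
\end{enumerate}
Condition \textup{(i)} is equivalent to $B\in\Pi$.
\end{thm}
\begin{proof}
By proposition \ref{class} and lemma \ref{shape}, we only need to decide when $D_{B,\tau}$ is nef. If it is nef, then (i) holds by lemma \ref{ext}. If (i) holds, then $B\in\Pi$ by proposition \ref{chamber}. If $B\in\Pi$, then nefness is equivalent to (ii) by theorem \ref{rational}.
\end{proof}

\begin{cor}\label{polyhedral}
The nef cone of $M$ is rational polyhedral, unless $K^2=1$ and $\beta=\kappa$.
\end{cor}
\begin{proof}
Conditions (i) and (ii) are rational linear inequalities on $V$. For $B$ in a compact set, only finitely many $A$ are needed in (ii), by the Hodge index theorem. So it is enough to show that $\Pi$ is bounded. By lemma \ref{span}, this holds if the components of curves in $|\beta|$ span $\Lambda_\R$.

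This is clear for $K^2\ge8$. For $2\le K^2\le7$, the classes $\beta-\kappa$ and $\kappa-E$ are effective for every $(-1)$-curve $E$, and these curves span. If $K^2=1$ and $\beta\ne\kappa$, then $\beta-\kappa-Q$ is effective for one of the classes $Q$ in \eqref{gens}. We have $h^0(\kappa+Q)\ge4$, while $\kappa+Q$ has degree at most $2$ on each of $e_1,\ldots,e_8$ and $H-e_1-e_2$. So each of these nine curves is a component of a curve in $|\beta|$.
\end{proof}

\section{The Moduli Spaces Satisfy the Cone Conjecture}

In this section, we assume that $M$ is $\Q$-factorial. This holds for general $B_0$, because the nef cone then spans $V$ by theorem \ref{nefcone}.

\begin{lem}
We have $K_M\sim-w\cL_0$, and $M$ has canonical singularities.
\end{lem}
\begin{proof}
Let $Z$ be the open subset of the relative Picard space over $U$ which parametrizes semistable line bundles of class $v$. It is smooth over $U$, and it is a scheme \'etale locally on $U$. Its relative tangent bundle is the pullback of $H^2(\cO_S(-\beta))\otimes\cO(-1)$, so
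\[ K_Z\sim(g-\dim|\beta|-1)\cL_0=-w\cL_0. \]
The map $Z\to M$ is birational and quasi-finite, so it is \'etale by Zariski's main theorem. Its image contains the fibers over smooth curves and is dense in every fiber over $U$, so it omits no divisor. Hence $K_M\sim-w\cL_0$. Rational singularities with Cartier canonical class are canonical.
\end{proof}

We can therefore pull back a general effective $\Q$-divisor of degree $w$ from $|\beta|$ to get a klt pair $(M,\Delta)$ with $K_M+\Delta\sim_\Q0$. This is the setting of the cone conjecture \cite{totaro}, and of its version for the effective cone \cite{glsw}. We write $\Mov(M)$ for the cone generated by movable divisors.

We will use two general results. First, let $\Theta$ be an ample $\Q$-divisor and let $(M,\Delta_j)$ be finitely many klt pairs with rational boundaries. Then the multisection ring of the divisors $K_M+\Theta+\Delta_j$ is finitely generated \cite[1.1.9]{bchm}. So the effective classes in the cone which they span form a rational polyhedral cone, with a finite rational subdivision on which all asymptotic orders of vanishing are linear \cite{elmnp,cortilazic}. In particular, the movable classes in it also form a rational polyhedral cone.

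Second, let a group of lattice automorphisms preserve a strictly convex cone with nonempty interior. If the cone is covered by the translates of a rational polyhedral subcone, then it has a rational polyhedral fundamental domain. This is due to Looijenga \cite{looijenga}; see \cite[\S3]{glsw}.

\begin{thm}\label{coneconj}
Let $S$ be a del Pezzo surface and $\beta$ an ample class of positive genus, and suppose $M$ is $\Q$-factorial. There are rational polyhedral fundamental domains for the automorphisms of $(M,\Delta)$ acting on $\Nef(M)\cap\Eff(M)$, and for its pseudo-automorphisms acting on $\overline{\Mov}(M)\cap\Eff(M)$ and on $\Eff(M)$. The space $M$ is a Mori dream space if and only if $S=\bP^2$.
\end{thm}
\begin{proof}
Tensoring by $L\in\beta^\perp\subset\Pic(S)$ is an automorphism of $M_U$ over $U$. By lemma \ref{codim}, it is a pseudo-automorphism of $(M,\Delta)$. It fixes $\cL_0$ and pulls $D_{B,\tau}$ back to $D_{B-L,\tau}$.

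Choose a rational polytope in $\cB$, with vertices $B_i$, whose translates under $\beta^\perp$ cover $\cB$. Choose rational $\tau_i'>\tau_1(B_i)$ and put $D_i=D_{B_i,\tau_i'}$. By theorem \ref{nefcone}, $D_i$ is in the interior of the nef cone of $M_{B_i}$. So it is ample there, and by lemma \ref{codim} it is big and movable on $M$. Let $\cC$ be the cone spanned by the $D_i$ and $\pm\cL_0$.

A prime divisor which dominates $|\beta|$ has positive degree on the Abel--Jacobi curve used in lemma \ref{shape}, so it is a positive multiple of some $D_{B,\tau}$. Any other prime divisor is a multiple of $\cL_0$. Hence the translates of $\cC$ cover $\Eff(M)$.

Take a rational $c$ so large that no convex combination of the $D_i-c\cL_0$ is effective. An effective class in $\cC$ then lies either in the cone spanned by the $D_i$ and $\cL_0$, which is movable, or in the cone $\cC'$ spanned by the $D_i$ and the $D_i-c\cL_0$. Following \cite{woolf}, we write the generators of $\cC'$ as adjoint divisors. Let $D_i\sim_\Q\Theta+G_i$, with $\Theta$ ample and $G_i$ effective. For $s\in\{0,c\}$,
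\[ \epsilon(D_i-s\cL_0)\sim_\Q K_M+\epsilon\Theta+\big(\epsilon G_i+(w-\epsilon s)\cL_0\big). \]
For small rational $\epsilon>0$, the last term is represented by a klt boundary, since $\cL_0$ is basepoint-free. By the first result above, $\cC\cap\Eff(M)$ and $\cC\cap\Mov(M)$ are rational polyhedral. By the second, $\Eff(M)$ and $\Mov(M)$ have rational polyhedral fundamental domains.

The translates of our polytope are locally finite in $\cB$, so $\Mov(M)$ is closed away from the hyperplane $D(\cO_x)=0$. The effective classes and the nef classes in that hyperplane are multiples of $\cL_0$. Therefore
\[ \Nef(M)\subset\Mov(M)=\overline{\Mov}(M)\cap\Eff(M). \]
By corollary \ref{polyhedral}, $\Nef(M)$ is rational polyhedral unless $w=1$. If $w=1$, then $U=|\beta|$, so $\beta^\perp$ acts by automorphisms, and $\cC\cap\Nef(M)$ is rational polyhedral by theorem \ref{nefcone}. Looijenga's theorem applies in both cases.

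Finally, if $S=\bP^2$, then $M$ is a Mori dream space by \cite{woolf}. Otherwise $\beta^\perp$ is infinite, and it acts faithfully on $V$ preserving $\Eff(M)$. A strictly convex rational polyhedral cone with nonempty interior has only finitely many lattice automorphisms. So $\Eff(M)$ is not rational polyhedral, and $M$ is not a Mori dream space.
\end{proof}

\end{document}
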